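\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\BV}{{\mathbf{BV}}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\Wass}{{\rm Wass}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eqd}{\stackrel{dist.}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Resampling and the KPZ Two-Point Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the KPZ fixed point with Brownian initial data of any diffusion coefficient. Using Malliavin calculus and Stein's method, Pimentel identified its two-point function with the law of the maximizer of an Airy process plus Brownian motion minus a parabola, recovered this law from the variance of the height, and bounded the distance to independence between the initial and the current slope. We prove these three theorems, with the same constants, by varying a single Gaussian coordinate of the initial data. The height is a convex function of that coordinate, so calculus on the real line suffices. The same device shows that the maximizer has a density.
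\end{abstract}

\section{Introduction}

Random interfaces in the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ} are expected to share one scaling limit, the KPZ fixed point $\fh_t(x)$. This Markov process was constructed in \cite{MaQuRe}, and it solves a variational problem in the directed landscape \cite{DaOrVi,NiQuRe}. We start it from $\fh_0=\beta\fb$, where $\beta>0$ and $\fb$ is a standard two-sided Brownian motion, and ask how much the slope $\partial_x\fh_t$ remembers of the white noise $\partial_x\fh_0$.
\medskip

Pimentel \cite{Pi} answered this question in terms of the location $Z$ of the maximum of $\beta\fb(z)+\cA(z)-z^2$, where $\cA$ is an independent Airy$_2$ process. Write $X_t^\phi$ for the slope at time $t$ tested against $\phi$, and $\phi_1\star\phi_2(z)=\int\phi_1(u)\phi_2(u+z)du$. He proved that
$$\E\left[X_0^{\phi_1}X_t^{\phi_2}\right]=\beta^2\,\E\left[\phi_1\star\phi_2(t^{2/3}Z)\right]\quad\mbox{and}\quad\frac{d}{dx}\Var\left[\fh_1(x)\right]=\beta^2\left(2\P[Z\leq x]-1\right)\,,$$
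and he bounded the Wasserstein distance from the law of $(X_0^{\phi_1},X_t^{\phi_2})$ to the product of its marginals. For the stationary value $\beta^2=2$, the two-point function had been computed from discrete models \cite{FeSp,PrSp2}, and its relation to $Z$ had been predicted in \cite{Le,MaTh}.
\medskip

The proof in \cite{Pi} first shows that $\fh_t(x)$ and $X_t^\phi$ are Malliavin differentiable, by discretizing the maximum and passing to several limits. It obtains the continuity of the law of $Z$ from the Brownian absolute continuity of $\cA$. For the Wasserstein bound it solves a two-dimensional Stein equation and estimates the solution. Shorter arguments are known for the KPZ equation, where the maximum is replaced by a smooth functional \cite{GuKo,LoPi}. They also use Malliavin calculus, and \cite{LoPi} imports the Stein estimate from \cite{Pi}. The Stein approach to independence was extended in \cite{Tu}, and \cite{BoTuZu} treats multiple Wiener integrals by interpolation and Malliavin integration by parts. A different formula for the fixed point, which comes from integrating by parts in the environment, is proved in \cite{GuQuXi}.
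\medskip

In this article we need none of these tools. The variable $X_0^{\phi_1}$ is a multiple of one standard normal coordinate $\xi$ of the initial data. When all the remaining randomness is frozen, the height is a maximum of affine functions of $\xi$. It is therefore a convex function $H(\xi)$, whose derivative is read off from the maximizer. The identity $\E[\xi H(\xi)]=\E[H'(\xi)]$ then gives the two-point function and the variance. Replacing $\xi$ by an independent copy $\tilde\xi$ couples the joint law to the product law, and the inequality $\E|H(\xi)-H(\tilde\xi)|\leq\sqrt{\pi/2}\,\E|H'(\xi)|$ gives exactly the Wasserstein bound of \cite{Pi}. Shifting $\xi$ shows that $Z$ has a density, a point for which \cite{Pi} appeals to Fredholm determinants.
\medskip

The closest earlier argument is in another paper of Pimentel \cite{Pi0}. For Brownian motion plus a continuous function on a compact interval, Remark 1 there derives the identity \eqref{IP} below from the Cameron-Martin theorem, when $\psi$ is increasing. That paper also uses the decomposition \eqref{Split} for constant $\phi$, and deduces uniqueness of the maximizer from differentiability (see also \cite{KiPo}). Similar perturbations of the boundary data appear in \cite{BaCaSe,CaGr}. The inequality above is a case of the Maurey-Pisier inequality \cite{Pis}, and the reduction of the variance to a covariance is taken from \cite{Pi}. Our contribution is to derive all three theorems from one convex function of one real variable, with a coupling in place of Stein's method, and to give a direct proof that the density exists.

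\paragraph{Organization}
Section \ref{KPZ} lists the facts we quote and states Theorems \ref{Cov}, \ref{Den} and \ref{Ind}. Section \ref{L2} contains the only moment estimate. In Section \ref{Gauss} we isolate the Gaussian coordinate and prove Theorems \ref{Cov} and \ref{Den}. Theorem \ref{Ind} is proved in Section \ref{Coup}.

\section{The KPZ Fixed Point with Brownian Data}\label{KPZ}

Let $\cL$ be the directed landscape and $\cA$ the Airy$_2$ process, both independent of $\fb$. For $t>0$, the KPZ fixed point started from $\fh_0=\beta\fb$ is
\begin{equation}\label{Evo}
\fh_t(x):=\max_{z\in\R}\left\{\beta\fb(z)+\cL(z,0;x,t)\right\}\,,
\end{equation}
and $Z_t(x)$ denotes the rightmost maximizer. We also put
$$V(z):=\beta\fb(z)+\cA(z)-z^2\,,\qquad M:=\max_{z\in\R}V(z)\,,$$
and let $Z$ be the rightmost maximizer of $V$. Existence and uniqueness of these maximizers are checked in Lemmas \ref{Mom} and \ref{Key}. The proofs of the theorems use only the following facts about $\cL$ and $\cA$.
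\begin{enumerate}
\item[(a)] $\cL$ is continuous and, for fixed $t>0$ and $x\in\R$, we have $\cL(x+t^{2/3}y,0;x,t)\eqd t^{1/3}(\cA(y)-y^2)$ as processes in $y$ \cite{DaOrVi}.
\item[(b)] $\cA$ is continuous and stationary, and its law is invariant under $z\mapsto-z$ \cite{Jo,PrSp1}.
\item[(c)] $\cA(0)$ and $\max_{[0,1]}\cA$ have finite fourth moments. Indeed, $\cA(0)\leq\max_{[0,1]}\cA\leq1+\max_z\{\cA(z)-z^2\}$. Up to an affine change, the outer terms have the GUE and GOE Tracy-Widom laws \cite{CoQuRe,Jo,PrSp1}, which have all moments \cite{RaRiVi}.
\item[(d)] If $\beta^2=2$, then $\fh_t(\cdot)-\fh_t(0)\eqd\fh_0(\cdot)$ \cite{MaQuRe}. This is needed only to admit arbitrary square integrable test functions in the stationary case.
\end{enumerate}

Write $\|\cdot\|$ for the norm of $\LL^2(\R)$ and $W(\phi)=\int\phi\,d\fb$ for the Wiener integral. Let $\BV$ be the space of left continuous functions with bounded support and bounded variation. For $\phi\in\BV$, the derivative $\phi'$ is a finite signed measure, with total variation measure $|\phi'|$. The observables are
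$$X_0^{\phi_1}:=\beta W(\phi_1)\quad\mbox{and}\quad X_t^{\phi_2}:=-\int_\R\fh_t(x)\,\phi_2'(dx)\,,\qquad\phi_1\in\LL^2(\R)\,,\ \phi_2\in\BV\,.$$
This covers both classes of test functions that \cite{Pi} allows for general $\beta$, namely step functions and continuously differentiable functions of bounded support. If $\beta^2=2$, then by (d) $X_t^{\phi_2}$ is a Wiener integral, so it extends to all $\phi_2\in\LL^2(\R)$, with $\E[(X_t^{\phi_2})^2]=2\|\phi_2\|^2$. We call $\phi_2$ \emph{admissible} if $\phi_2\in\BV$, or if $\beta^2=2$ and $\phi_2\in\LL^2(\R)$.

\begin{thm}\label{Cov}
For $\beta,t>0$, $\phi_1\in\LL^2(\R)$ and admissible $\phi_2$,
$$\E\left[X_0^{\phi_1}X_t^{\phi_2}\right]=\beta^2\,\E\left[\phi_1\star\phi_2(t^{2/3}Z)\right]\,.$$
\end{thm}

\begin{thm}\label{Den}
The function $g_\beta(x):=\Var[\fh_1(x)]$ is differentiable, and with $\bF_\beta(x):=\P[Z\leq x]$,
$$g_\beta'(x)=\beta^2\left(2\bF_\beta(x)-1\right)\quad\mbox{for all }x\in\R\,.$$
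Moreover, $Z$ has a density $f_\beta$ and $g'_\beta$ is absolutely continuous. We have $f_\beta=g_\beta''/(2\beta^2)$ almost everywhere and, in the setting of Theorem \ref{Cov},
$$\E\left[X_0^{\phi_1}X_t^{\phi_2}\right]=\int_\R\phi_1\star\phi_2(z)\,\frac{g_\beta''(zt^{-2/3})}{2t^{2/3}}\,dz\,.$$
\end{thm}

Theorem 2 of \cite{Pi} states the second part conditionally on the existence of $f_\beta$, which we prove here. Throughout, $g''_\beta$ is the almost everywhere derivative of $g'_\beta$.
\medskip

For probability measures on $\R^2$, let $\Wass(\eta,\theta)$ be the supremum of $|\int l\,d\eta-\int l\,d\theta|$ over all $1$-Lipschitz functions $l$. Put
$$\psi_1(z):=\int_0^z\phi_1(u)du\quad\mbox{and}\quad|\psi_1|\star|\phi_2'|(z):=\int_\R|\psi_1(x-z)|\,|\phi_2'|(dx)\,.$$
The latter is the usual cross correlation when $\phi_2$ is continuously differentiable.

\begin{thm}\label{Ind}
Let $\beta,t>0$, $0\neq\phi_1\in\LL^2(\R)$ and $\phi_2\in\BV$. If $\theta_t$ is the law of $(X_0^{\phi_1},X_t^{\phi_2})$ and $\eta_t$ is the product of its marginals, then
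$$\Wass(\eta_t,\theta_t)\leq\frac{\beta}{\|\phi_1\|}\sqrt{\frac{\pi}{2}}\;\E\left[|\psi_1|\star|\phi_2'|(t^{2/3}Z)\right]\,.$$
\end{thm}

In the stationary case the support of $\phi_2$ need not be bounded (Remark \ref{Unb}).

\section{$\LL^2$ Estimates for the Maximum and its Location}\label{L2}

\begin{lem}\label{Mom}
The variables $M$ and $Z$ are well defined and square integrable. For fixed $t>0$ and $x\in\R$, the function maximized in \eqref{Evo} a.s.\ lies below a strictly concave parabola, and
\begin{equation}\label{Scal}
\left(\fh_t(x)-\beta\fb(x)\,,\,Z_t(x)\right)\eqd\left(t^{1/3}M\,,\,x+t^{2/3}Z\right)\,.
\end{equation}
\end{lem}

\paragraph{Proof of Lemma \ref{Mom}}
Let $K:=\sup_z(\beta\fb(z)+\cA(z))_+/(1+|z|)$. By Brownian scaling, (b) and (c), the supremum of $(\beta\fb+\cA)_+$ over $n\leq|z|\leq n+1$ has fourth moment at most $c(1+n)^2$. Hence $\E[K^4]\leq c\sum_{n\geq0}(1+n)^{-2}<\infty$. Since
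$$V(z)\leq K+K|z|-z^2\leq K+\tfrac12K^2-\tfrac12z^2\,,$$
the maximum of $V$ is attained, and $\cA(0)\leq M\leq K+\frac12K^2-\frac12Z^2$. So $M$ and $Z$ are square integrable. The other claims follow because, by (a) and the shift and scale invariance of $\fb$,
$$\beta\fb(x+t^{2/3}y)-\beta\fb(x)+\cL(x+t^{2/3}y,0;x,t)\eqd t^{1/3}V(y)$$
as processes in $y$.
\hfill$\Box$
\medskip

By \eqref{Scal}, $\E[\fh_t(x)^2]$ is locally bounded in $x$, so $X_t^{\phi_2}$ is well defined and square integrable. By the Cauchy-Schwarz inequality, $|\psi_1(z)|\leq\|\phi_1\|\,|z|^{1/2}$, and therefore
\begin{equation}\label{Root}
\E\left|\psi_1(x+t^{2/3}Z)\right|\leq\|\phi_1\|\left(|x|+t^{2/3}\E|Z|\right)^{1/2}\,.
\end{equation}
These two bounds justify exchanging expectations with integrals against $\phi_2'$ below.

\section{Gaussian calculus in one variable}\label{Gauss}

We begin with two classical facts and their proofs.

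\begin{lem}\label{One}
Let $\xi,\tilde\xi$ be independent standard normal variables, and let $H:\R\to\R$ be locally Lipschitz with $\E|H'(\xi)|<\infty$. Then
$$\E\left[\xi H(\xi)\right]=\E\left[H'(\xi)\right]\quad\mbox{and}\quad\E\big|H(\xi)-H(\tilde\xi)\big|\leq\sqrt{\frac{\pi}{2}}\;\E\left|H'(\xi)\right|\,.$$
\end{lem}

\paragraph{Proof of Lemma \ref{One}}
Let $\gamma$ be the standard normal density. The identity follows from $H(\xi)=H(0)+\int_0^\xi H'(s)ds$ and Fubini's theorem, since $\E[\xi\1_{\xi>s}]=-\E[\xi\1_{\xi<s}]=\gamma(s)$. For the inequality, bound $|H(\xi)-H(\tilde\xi)|$ by the integral of $|H'|$ between $\xi$ and $\tilde\xi$. A given point $s$ lies between them with probability
$$2\,\P[\xi<s]\,\P[\xi>s]=\tfrac12\,\P\big[\max\{|\xi|,|\tilde\xi|\}>|s|\big]\leq\tfrac12\,\P\big[\xi^2+\tilde\xi^2>s^2\big]=\tfrac12e^{-s^2/2}\,,$$
and the right hand side equals $\sqrt{\pi/2}\,\gamma(s)$.
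\hfill$\Box$
\medskip

Now fix $\phi\in\LL^2(\R)$ with $\|\phi\|=1$, and put $\psi(z):=\int_0^z\phi(u)du$ and $\xi:=W(\phi)$. Define $\fb^\perp$ by
\begin{equation}\label{Split}
\fb=\fb^\perp+\xi\psi\,.
\end{equation}
Since $\E[\xi\fb(z)]=\psi(z)$, the process $\fb^\perp$ is uncorrelated with $\xi$. They are jointly Gaussian, hence independent. Take a standard normal $\tilde\xi$ independent of $(\fb,\cL)$, and let $\tilde\fh_t$ be given by \eqref{Evo} with $\fb^\perp+\tilde\xi\psi$ in place of $\fb$. The four objects $\xi,\tilde\xi,\fb^\perp,\cL$ are independent, so
\begin{equation}\label{Copy}
\mbox{the process $\tilde\fh_t$ has the law of $\fh_t$ and is independent of $\xi$.}
\end{equation}

\begin{lem}\label{Key}
For fixed $t>0$ and $x\in\R$, the maximizer in \eqref{Evo} is a.s.\ unique, and
\begin{eqnarray}
\label{IP}\E\left[W(\phi)\fh_t(x)\right]&=&\beta\,\E\left[\psi(x+t^{2/3}Z)\right]\,,\\
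\label{Res}\E\big|\fh_t(x)-\tilde\fh_t(x)\big|&\leq&\beta\sqrt{\frac{\pi}{2}}\;\E\left|\psi(x+t^{2/3}Z)\right|\,.
\end{eqnarray}
By homogeneity, \eqref{IP} holds for every $\phi\in\LL^2(\R)$.
\end{lem}

\paragraph{Proof of Lemma \ref{Key}}
For $s\in\R$ let
$$H_x(s):=\sup_{z\in\R}\left\{\beta\fb^\perp(z)+\cL(z,0;x,t)+s\beta\psi(z)\right\}\,,$$
so that $H_x(\xi)=\fh_t(x)$ and $H_x(\tilde\xi)=\tilde\fh_t(x)$. The function in braces differs from the one in \eqref{Evo} by $(s-\xi)\beta\psi(z)=O(|z|^{1/2})$. By Lemma \ref{Mom}, a.s.\ $H_x$ is finite on $\R$. As a supremum of affine functions it is convex, hence locally Lipschitz and differentiable outside a countable set. Since $H_x$ depends only on $(\fb^\perp,\cL)$, which is independent of $\xi$, it is a.s.\ differentiable at $\xi$.

If $z$ is any maximizer in \eqref{Evo}, then $H_x(s)\geq H_x(\xi)+(s-\xi)\beta\psi(z)$ for all $s$, with equality at $s=\xi$. Therefore, a.s.,
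\begin{equation}\label{Env}
H_x'(\xi)=\beta\psi(z)\quad\mbox{for every maximizer $z$ in \eqref{Evo}}\,.
\end{equation}
The choice $\phi(u)=e^{-|u|}$ makes $\psi$ injective, which proves uniqueness. For any $\phi$, \eqref{Env} and \eqref{Scal} show that $H_x'(\xi)\eqd\beta\psi(x+t^{2/3}Z)$, which is integrable by \eqref{Root}. Apply Lemma \ref{One} to $H_x$ conditionally on $(\fb^\perp,\cL)$, and take expectations, to get \eqref{IP} and \eqref{Res}.
\hfill$\Box$

\begin{lem}\label{Abs}
The law of $Z$ is symmetric and absolutely continuous.
\end{lem}

\paragraph{Proof of Lemma \ref{Abs}}
By Lemma \ref{Key} with $(t,x)=(1,0)$, the maximizer of $V$ is a.s.\ unique. By (b), $V(-\,\cdot)\eqd V(\cdot)$, so $Z$ is symmetric.

For $|a|\leq1<R$, let $Z^a$ and $Z^a_R$ be the rightmost maximizers of $V(z)+2az$ over $\R$ and over $[-R,R]$. Since $-z^2+2az=a^2-(z-a)^2$, shift invariance gives $Z^a\eqd a+Z$. Hence $\P[Z^a_R\neq Z^a]\leq\P[|Z|>R-1]$. Use \eqref{Split} with $\phi=\1_{[-R,R]}/\sqrt{2R}$. On $[-R,R]$ we have $\psi(z)=z/\sqrt{2R}$, so passing from $Z^0_R$ to $Z^a_R$ amounts to adding $\delta=2a\sqrt{2R}/\beta$ to $\xi$. This moves the law of $\xi$ by at most $|\delta|$ in total variation. Comparing $Z=Z^0$, $Z^0_R$, $Z^a_R$ and $Z^a$ in turn, we get, for every Borel set $N$,
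$$\P[Z\in N]\leq\P[a+Z\in N]+2\,\P[|Z|>R-1]+2|a|\sqrt{2R}/\beta\,.$$
If $N$ is Lebesgue null, then $\P[a+Z\in N]=0$ for almost every $a$, by Fubini's theorem. Let $a\to0$ along such values, and then $R\to\infty$, to obtain $\P[Z\in N]=0$.
\hfill$\Box$

\paragraph{Proof of Theorem \ref{Cov}}
For $\phi_2\in\BV$, use \eqref{IP} and then integrate by parts in $x$:
$$\E\left[X_0^{\phi_1}X_t^{\phi_2}\right]=-\beta^2\,\E\left[\int_\R\psi_1(x+t^{2/3}Z)\,\phi_2'(dx)\right]=\beta^2\,\E\left[\int_\R\phi_1(x+t^{2/3}Z)\phi_2(x)dx\right]\,.$$
The last integral is $\phi_1\star\phi_2(-t^{2/3}Z)$, and $Z$ is symmetric. If $\beta^2=2$, both sides of the theorem are bounded linear functionals of $\phi_2\in\LL^2(\R)$, and $\BV$ is dense.
\hfill$\Box$

\paragraph{Proof of Theorem \ref{Den}}
By \eqref{Scal}, $\fh_1(x)-\beta\fb(x)\eqd\fh_1(0)$. Taking variances,
$$g_\beta(0)=g_\beta(x)+\beta^2|x|-2\beta\,\E\left[\fb(x)\fh_1(x)\right]\,.$$
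The variable $\fb(x)$ is a Wiener integral $W(\phi)$, with $\psi(z)=\E[\fb(x)\fb(z)]=\frac12(|x|+|z|-|z-x|)$. So \eqref{IP} gives $2\,\E[\fb(x)\fh_1(x)]=\beta\,\E[|x|+|x+Z|-|Z|]$. By the symmetry of $Z$,
$$g_\beta(x)=g_\beta(0)+\beta^2\,\E\big[|x-Z|-|Z|\big]\,.$$
As $Z$ has no atoms, bounded convergence yields $g_\beta'(x)=\beta^2\,\E[{\rm sgn}(x-Z)]=\beta^2(2\bF_\beta(x)-1)$ for every $x$. By Lemma \ref{Abs}, this function is absolutely continuous, with derivative $2\beta^2f_\beta$ almost everywhere. The last formula is Theorem \ref{Cov} written with the density $t^{-2/3}f_\beta(zt^{-2/3})$ of $t^{2/3}Z$.
\hfill$\Box$

\section{Coupling by resampling}\label{Coup}

\paragraph{Proof of Theorem \ref{Ind}}
Take $\phi=\phi_1/\|\phi_1\|$ in \eqref{Split}, so that $X_0^{\phi_1}=\beta\|\phi_1\|\xi$ and $\psi=\psi_1/\|\phi_1\|$. Let $\tilde X_t^{\phi_2}$ be the observable built from $\tilde\fh_t$. By \eqref{Copy}, the pair $(X_0^{\phi_1},\tilde X_t^{\phi_2})$ has law $\eta_t$. It has the same first coordinate as $(X_0^{\phi_1},X_t^{\phi_2})$, so by \eqref{Res},
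\begin{eqnarray*}
\Wass(\eta_t,\theta_t)\;\leq\;\E\big|X_t^{\phi_2}-\tilde X_t^{\phi_2}\big|&\leq&\int_\R\E\big|\fh_t(x)-\tilde\fh_t(x)\big|\,|\phi_2'|(dx)\\
&\leq&\frac{\beta}{\|\phi_1\|}\sqrt{\frac{\pi}{2}}\int_\R\E\left|\psi_1(x+t^{2/3}Z)\right|\,|\phi_2'|(dx)\,.
\end{eqnarray*}
By the symmetry of $Z$, this is the stated bound.
\hfill$\Box$
\medskip

The two remarks below are extensions, and the proofs above do not depend on them.

\begin{rem}\label{Unb}\rm
If $\beta^2=2$, Theorem \ref{Ind} holds for every $\phi_2\in\LL^2(\R)$ of locally bounded variation. Square integrability provides continuity points $a_n\to-\infty$ and $b_n\to\infty$ of $\phi_2$ along which $|x|\phi_2(x)^2\to0$. Apply the last display to $\phi_2\1_{(a_n,b_n]}$. The two new atoms of the derivative contribute $o(1)$ by \eqref{Root}, and both observables converge in mean square by (d).
\end{rem}

\begin{rem}\rm
The bound in Theorem \ref{Ind} need not vanish as $t\to\infty$: for $\phi_1=\1_{(0,1]}$, the expectation tends to $|\phi_2'|(\R)/2$. When $\phi_2$ is a step function, the same coupling gives a bound that does vanish. The landscape satisfies
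$$\cL(z,0;x,t)+\cL(w,0;y,t)\geq\cL(z,0;y,t)+\cL(w,0;x,t)$$
for $z\leq w$ and $x\leq y$ \cite{DaOrVi}, which implies $Z_t(x)\leq Z_t(y)$. Put $\Delta=\fh_t-\tilde\fh_t$ and $\Psi(z)=\int_0^z|\phi(u)|du$. Lemma \ref{One} applied to $H_y-H_x$, together with \eqref{Env} and \eqref{Scal}, gives
$$\E|\Delta(y)-\Delta(x)|\leq\beta\sqrt{\frac{\pi}{2}}\;\E\left[\Psi(Z_t(y))-\Psi(Z_t(x))\right]=\beta\sqrt{\frac{\pi}{2}}\;\E\int_x^y|\phi(u+t^{2/3}Z)|\,du\,.$$
Summing over the steps of $\phi_2$,
$$\Wass(\eta_t,\theta_t)\leq\frac{\beta}{\|\phi_1\|}\sqrt{\frac{\pi}{2}}\;\E\left[|\phi_1|\star|\phi_2|(t^{2/3}Z)\right]\,.$$
This tends to zero for every $\phi_1$, because $|\phi_1|\star|\phi_2|$ is bounded and vanishes at infinity, and $Z\neq0$ a.s.
\end{rem}

\end{document}
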